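# A short proof of the central limit theorems for weighted *U*-statistics of stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsing and Wu gave two central limit theorems for weighted $U$-statistics of a causal process, one for summable and one for nonsummable weights. We derive both from a single normal approximation that holds for arbitrary weights and rests on two elementary estimates. The summable case is proved exactly as stated. The nonsummable case, in its abstract form, lacks a hypothesis and is false without it. We supply the hypothesis, which is automatic for the usual approximation of a fixed kernel.

## 1. Introduction

Let $\varepsilon_i$, $i\in\mathbb Z$, be i.i.d. random elements, and let

$$X_i=F(\ldots,\varepsilon_{i-1},\varepsilon_i).\tag{1}$$

Given a symmetric kernel $K$ and weights $w_k=w_{-k}$, form the weighted $U$-statistic

$$U_n=\sum_{1\le i,j\le n}w_{i-j}K(X_i,X_j).$$

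Weights carried by one lag produce partial sums and sample covariances, and constant weights produce $V$-statistics.

The asymptotic normality of $U_n$ rests on Theorems 1 and 3 of Hsing and Wu (2004), henceforth HW. They treat the two regimes separately. For summable weights they combine projection estimates with the martingale-based theorem of Woodroofe (1992). For nonsummable weights they use further projection estimates, the decomposition of Hoeffding (1948), a splitting of the indices into residue classes, and a central limit theorem for finitely dependent variables. Related results under other hypotheses are in Zhou (2014), Giraudo (2019) and Janson (2021). We know of no other proof of the theorems of HW in their generality.

Here one argument gives normality in both regimes. Each diagonal of the double sum is a stationary partial sum, so an inequality going back to Hannan (1973) lets us assume that the terms are bounded and depend on finitely many innovations. Each term is then independent of all but a fraction $O(1/n)$ of the total weight. This makes the characteristic function of the *whole* sum an approximate solution of the Gaussian differential equation. No central limit theorem is quoted, and the regimes differ only in the calculation of the variance.

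The approximation by blocks of innovations is taken from HW, and Hoeffding's projection still describes the limiting variance. The differential equation is the method of Stein (1972) in the form used by Tikhomirov (1980), with neighborhoods as in Barbour, Karoński and Ruciński (1989). Lemma 5 below is a routine instance of it. Direct normal approximation of $U$-statistics is also a known idea; see Barbour and Eagleson (1985) and Rinott and Rotar (1997) for independent data, and Mikhailov and Mezhennaya (2019) and Janisch and Lehéricy (2022) for dependent data. Our contribution is the reduction of both theorems of HW to such an estimate.

Section 2 states the results. Section 3 shows that the added hypothesis is automatic for the usual kernel approximations and cannot be omitted in general. The proofs are in Section 4. We do not repeat the verification of the hypotheses for particular time series models, which occupies Sections 3–5 of HW.

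## 2. Notation and main results

Write $\mathbf Z_i=(\ldots,\varepsilon_{i-1},\varepsilon_i)$ and $\tilde{\mathbf Z}_i=\tilde{\mathbf Z}_{i,\ell}=(\varepsilon_{i-\ell+1},\ldots,\varepsilon_i)$. Let $\|\cdot\|$ be the $L^2$ norm and $\mathcal P_t\xi=E(\xi|\mathbf Z_t)-E(\xi|\mathbf Z_{t-1})$.

An *array* is a family of centered, square integrable variables of the form

$$Y_{i,i-k}=Y_{i-k,i}=f_k(\mathbf Z_i),\qquad i\in\mathbb Z,\ k\ge0.$$

This is the setting of HW, and it includes $Y_{i,j}=K(X_i,X_j)-EK(X_i,X_j)$. The array is *$\ell$-local* if each $Y_{i,j}$ is a function of $(\tilde{\mathbf Z}_{i,\ell},\tilde{\mathbf Z}_{j,\ell})$. Put

$$S_n=S_n(Y)=\sum_{1\le i,j\le n}w_{i-j}Y_{i,j},\qquad \theta_{i,j}=\|\mathcal P_0Y_{i,j}\|,\qquad \Theta_k(Y)=\sum_{i\ge0}\theta_{i,i-k}.$$

Normal limits are allowed to have variance zero.

### 2.1. Summable weights

The first result is Theorem 1 of HW.

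**Theorem 1.** *If*

$$\sum_{k\ge0}\sum_{i\ge0}|w_k|\theta_{i,i-k}<\infty,\tag{2}$$

*then $S_n/\sqrt n\xrightarrow{d}N(0,\sigma^2)$ for some $\sigma^2<\infty$.*

### 2.2. General weights

Define

$$Y^{(\ell)}_{i,j}=E(Y_{i,j}\mid\tilde{\mathbf Z}_{i,\ell},\tilde{\mathbf Z}_{j,\ell}),\qquad \delta_\ell=\sup_j\|Y_{0,j}-Y^{(\ell)}_{0,j}\|,\qquad A_n=\sum_{k=0}^n|w_k|.$$

The dependence condition is

$$\lim_{\ell\to\infty}\delta_\ell=0,\qquad \lim_{\epsilon\downarrow0}\ \sup_{k\ge0}\ \sum_{i\ge0}\min(\theta_{i,i-k},\epsilon)=0.\tag{3}$$

Call a sequence $T_n$ of centered, square integrable variables *nearly normal* if

$$Ee^{\mathrm itT_n}-e^{-t^2\|T_n\|^2/2}\to0\qquad\text{for every }t\in\mathbb R.$$

If also $\|T_n\|\to\sigma<\infty$, then $T_n\xrightarrow{d}N(0,\sigma^2)$ by Lévy's continuity theorem. The next result is the source of normality in both regimes.

**Theorem 2.** *Suppose that (3) holds and that $\{Y_{0,j}^2:j\in\mathbb Z\}$ is uniformly integrable. For any weights, and any $b_n>0$ with $A_n=O(b_n)$, the sequence $S_n/(\sqrt n\,b_n)$ is nearly normal.*

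For nonsummable weights, set $W_n(i)=\sum_{j=1}^nw_{i-j}$ and $W_n=[n^{-1}\sum_{i=1}^nW_n(i)^2]^{1/2}$.

**Theorem 3.** *Suppose that (3) holds and that*

$$A_n\to\infty,\qquad \liminf_{n\to\infty}W_n/A_n>0,\qquad \sum_{k=0}^n(n-k)w_k^2=o(nW_n^2).\tag{4}$$

*Suppose also that*

$$\sup_j\|Y_{0,j}\|<\infty,\quad\text{and for each }\ell,\ E(Y_{0,j}|\tilde{\mathbf Z}_{0,\ell})\text{ converges in }L^2\text{ as }|j|\to\infty.\tag{5}$$

*Then $S_n/(\sqrt n\,W_n)\xrightarrow{d}N(0,\sigma^2)$ for some $\sigma^2<\infty$.*

**Remark 1.** HW assume (4) and the existence of $\ell$-local arrays $\tilde Y$ with $\sup_j\|Y_{0,j}-\tilde Y_{0,j}\|\to0$ as $\ell\to\infty$. They impose the second part of (3) on $\hat\theta_{i,j}=\sup_\ell\|\mathcal P_0\tilde Y_{i,j}\|$. These assumptions imply (3), because $Y^{(\ell)}$ is the best $\ell$-local approximation and $\theta_{i,j}\le\hat\theta_{i,j}$. Thus (5) is our only addition. Their proof tacitly relies on such a condition when it bounds the degenerate terms and when it asserts their (48).

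We read their condition (7) with a supremum over $k$, the form that their Proposition 4 verifies and their proofs use. A sum over $k$ would force $\|Y_{0,k}\|\le\Theta_k(Y)\to0$, and (5) would then be automatic.

All our approximations come from the following inequality.

**Proposition 4.** *Every array satisfies*

$$\|S_n(Y)\|\le2\sqrt n\sum_{k=0}^{n-1}|w_k|\,\Theta_k(Y).\tag{6}$$

*Consequently,*

$$\|S_n(Y)-S_n(Y^{(\ell)})\|\le2\sqrt n\,A_n\sup_{k\ge0}\sum_{i\ge0}\min(\theta_{i,i-k},\delta_\ell).\tag{7}$$

*Proof.* By the zero–one law, $Y_{i,i-k}=\sum_{r\ge0}\mathcal P_{i-r}Y_{i,i-k}$ in $L^2$. For fixed $k$ and $r$, the variables $\mathcal P_{i-r}Y_{i,i-k}$ are orthogonal as $i$ varies, and each has norm $\theta_{r,r-k}$. Hence $\|\sum_{i=k+1}^nY_{i,i-k}\|\le\sqrt n\,\Theta_k(Y)$. Summing over the diagonals gives (6).

Conditional expectations given subfamilies of the independent $\varepsilon_t$ commute, so

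$$\mathcal P_0(Y_{i,j}-Y^{(\ell)}_{i,j})=\mathcal P_0Y_{i,j}-E(\mathcal P_0Y_{i,j}\mid\tilde{\mathbf Z}_i,\tilde{\mathbf Z}_j).$$

The left side has norm at most $\delta_\ell$, and the right side at most $\theta_{i,j}$. Apply (6) to $Y-Y^{(\ell)}$. ∎

The intermediate Theorem 2 of HW also follows at once, by applying (6) to $Y-\tilde Y$.

If $Y$ is $\ell$-local, then $\theta_{i,i-k}=0$ unless $\varepsilon_0$ belongs to $\tilde{\mathbf Z}_i$ or $\tilde{\mathbf Z}_{i-k}$. This leaves at most $2\ell$ values of $i$. So every $\ell$-local array satisfies (3) and

$$\Theta_k(Y)\le2\ell\|Y_{0,k}\|.\tag{8}$$

## 3. Kernel arrays and counterexamples

Let $Y_{i,j}=K(X_i,X_j)-EK(X_i,X_j)$. Suppose, as in Theorems 6, 7 and 9 of HW, that the approximating array $\tilde Y$ is obtained by replacing $X_i$ with a fixed function of $\tilde{\mathbf Z}_{i,m}$, and that $\rho_m=\sup_j\|Y_{0,j}-\tilde Y_{0,j}\|\to0$.

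For $|j|\ge m$ the two blocks are independent, so neither the law of $\tilde Y_{0,j}$ nor $E(\tilde Y_{0,j}|\tilde{\mathbf Z}_{0,m})$ depends on $j$. The first fact makes the $\tilde Y_{0,j}^2$ uniformly integrable for each $m$, and hence the $Y_{0,j}^2$ are too. By the second, the variables $E(Y_{0,j}|\tilde{\mathbf Z}_{0,\ell})$ with $|j|\ge m\ge\ell$ lie in one ball of radius $\rho_m$, so they converge. Thus (5) holds, and in this setting Theorem 3 needs no assumption beyond those of HW.

For general arrays, neither part of (5) can be omitted. In both examples below, the $\varepsilon_i$ are standard normal and $w_k\equiv1$, so $W_n=n$ and (4) holds. The arrays are $1$-local, so all hypotheses of Theorem 3 of HW hold with $\tilde Y=Y$.

**Example 1.** Let $c_k=1$ if $r!\le k<(r+1)!$ for some even $r\ge2$, and $c_k=0$ otherwise. Take $Y_{i,j}=c_{|i-j|}(\varepsilon_i+\varepsilon_j)$, which is bounded in $L^2$. Then $S_n=2\sum_i\varepsilon_i\sum_jc_{|i-j|}$ is Gaussian. For $n=(r+1)!$, each inner sum is within $2\,r!=o(n)$ of $n$ if $r$ is even, and of $0$ if $r$ is odd. The variance of $S_n/n^{3/2}$ has both $4$ and $0$ as limit points, so there is no limit law.

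**Example 2.** Take $Y_{i,j}=|i-j|\varepsilon_i\varepsilon_j$, which satisfies the second part of (5) with limit zero. Here $\|S_n\|^2\sim n^4/3$, and $ES_n^4\le15\|S_n\|^4$ as for every centered Gaussian quadratic form. By the Paley–Zygmund inequality, $S_n/n^{3/2}$ is not tight.

## 4. Proofs

The maps $T\mapsto\|T\|$, $T\mapsto Ee^{\mathrm itT}$ and $T\mapsto e^{-t^2\|T\|^2/2}$ are Lipschitz on $L^2$. Therefore, if

$$\lim_{m\to\infty}\limsup_{n\to\infty}\|T_n-T_n^{(m)}\|=0,$$

then near normality passes from the sequences $T_n^{(m)}$ to $T_n$, and so does the existence of a finite limit of the norms. This justifies each replacement below. Lemmas 5 and 6, proved at the end, do not depend on the theorems.

**Proof of Theorem 2.** By (3) and (7), we may replace $Y$ by $Y^{(\ell)}$, whose squares are still uniformly integrable by Jensen's inequality. So let $Y$ be $\ell$-local, and let $Y'_{i,j}$ be $Y_{i,j}\mathbf 1(|Y_{i,j}|\le M)$ minus its mean. By (6) and (8),

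$$\|S_n(Y)-S_n(Y')\|\le4\ell\sqrt n\,A_n\sup_j\|Y_{0,j}\mathbf 1(|Y_{0,j}|>M)\|.$$

The supremum tends to zero as $M\to\infty$, so we may replace $Y$ by $Y'$. Lemma 5 now applies to $V_{i,j}=w_{i-j}Y'_{i,j}/(\sqrt n\,b_n)$, with $a=4MA_n/(\sqrt n\,b_n)=O(n^{-1/2})$. Its error bound is $O(n^{-1/2})$. ∎

**Proof of Theorem 1.** By (2) and (6), we may assume that $w_k=0$ for $|k|>m$. Setting $Y_{i,j}=0$ whenever $w_{i-j}=0$ does not change $S_n$. It leaves finitely many diagonals, each with $\Theta_k(Y)<\infty$. Uniform integrability is then trivial, and the two parts of (3) follow from martingale convergence and dominated convergence. Theorem 2 with $b_n=1$ shows that $S_n/\sqrt n$ is nearly normal.

To prove that its variance converges, use (7) to make $Y$ $\ell$-local. The sequence $\xi_i=w_0Y_{i,i}+2\sum_{k=1}^mw_kY_{i,i-k}$ is stationary and has finitely many nonzero covariances. The difference $S_n-\sum_{i=1}^n\xi_i$ does not depend on $n\ge m$. Hence $\|S_n\|^2/n\to\sum_hE\xi_0\xi_h$. ∎

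**Proof of Theorem 3.** Take $b_n=W_n$. By (3), (4) and (7), we may replace $Y$ by $Y^{(\ell)}$. This array is bounded in $L^2$ and has the same conditional expectations given $\tilde{\mathbf Z}_{0,\ell}$. Write their limit as $g(\tilde{\mathbf Z}_0)$, and put $g_i=g(\tilde{\mathbf Z}_i)$. Lemma 6 shows that the variance of $S_n/(\sqrt n\,W_n)$ converges. If the squares of the array are uniformly integrable, as for the kernel arrays of Section 3, Theorem 2 completes the proof.

In general, put $G_{i,j}=g_i+g_j$. Lemma 6 applies to $Y-G$ with limit function zero, so $\|S_n(Y)-S_n(G)\|=o(\sqrt n\,W_n)$. The array $G$ is $\ell$-local and has uniformly integrable squares, so Theorem 2 applies to it. ∎

**Lemma 5.** *For $1\le i,j\le n$, let $V_{i,j}$ be a centered function of $(\tilde{\mathbf Z}_{i,\ell},\tilde{\mathbf Z}_{j,\ell})$. Suppose that $|V_{i,j}|\le v_{i,j}$, where the constants $v_{i,j}=v_{j,i}$ satisfy $\sum_jv_{i,j}\le a$ for every $i$. Then $T=\sum_{i,j}V_{i,j}$ satisfies*

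$$\big|Ee^{\mathrm itT}-e^{-t^2\|T\|^2/2}\big|\le64\,\ell^2na^3|t|^3.$$

*Proof.* For a pair $p=(i,j)$, let $N_p$ consist of the pairs having a coordinate at distance less than $\ell$ from $i$ or $j$. Then

$$\sum_pv_p\le na,\qquad \sum_{q\in N_p}v_q\le D:=8\ell a.$$

Put $R_p=\sum_{q\in N_p}V_q$ and $\phi(t)=Ee^{\mathrm itT}$. Since $V_p$ is centered and independent of $T-R_p$,

$$\|T\|^2=\sum_pEV_pR_p,\qquad \phi'(t)=\mathrm i\sum_pE\big[V_p(1-e^{-\mathrm itR_p})e^{\mathrm itT}\big].$$

Using $|1-e^{-\mathrm ix}-\mathrm ix|\le x^2/2$, we obtain

$$\big|\phi'(t)+t\|T\|^2\phi(t)\big|\le|t|\sum_p\sum_{q\in N_p}\big|\operatorname{Cov}(V_pV_q,e^{\mathrm itT})\big|+\tfrac12naD^2t^2.$$

The sum $T'$ of the $V_r$ with $r\notin N_p\cup N_q$ is independent of $V_pV_q$, and $|T-T'|\le2D$. Subtracting $e^{\mathrm itT'}$ from $e^{\mathrm itT}$ therefore bounds the covariance by $2D|t|v_pv_q$. So the right side is at most $\frac52naD^2t^2$. The lemma follows from

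$$\phi(t)-e^{-t^2\|T\|^2/2}=\int_0^te^{-(t^2-s^2)\|T\|^2/2}\big[\phi'(s)+s\|T\|^2\phi(s)\big]\,ds.\qquad∎$$

**Lemma 6.** *Assume (4). Let $Y$ be $\ell$-local and bounded in $L^2$, and suppose that $E(Y_{0,j}|\tilde{\mathbf Z}_0)\to g(\tilde{\mathbf Z}_0)$ in $L^2$ as $|j|\to\infty$. Then, with $g_i=g(\tilde{\mathbf Z}_i)$,*

$$\frac{\|S_n(Y)\|^2}{nW_n^2}\to4\sum_{|h|<\ell}Eg_0g_h.$$

*Proof.* Put $G_{i,j}=g_i+g_j$. For a quadruple $(i,j,i',j')$ in $\{1,\ldots,n\}^4$, write $k=i-j$, $k'=i'-j'$ and

$$\Delta=EY_{i,j}Y_{i',j'}-EG_{i,j}G_{i',j'}.$$

This is uniformly bounded, and it vanishes unless one of $i,j$ is at distance less than $\ell$ from one of $i',j'$. By symmetry,

$$\big|\|S_n(Y)\|^2-\|S_n(G)\|^2\big|\le4\sum_{|i-i'|<\ell}|w_kw_{k'}\Delta|.$$

Fix $m\ge2\ell$ and distinguish three kinds of terms in this sum.

(a) If $|k|,|k'|,|k-k'|\ge m$, then $\tilde{\mathbf Z}_j$, $\tilde{\mathbf Z}_{j'}$ and $(\tilde{\mathbf Z}_i,\tilde{\mathbf Z}_{i'})$ are independent. Integrating out the first two gives

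$$\Delta=E\big[E(Y_{i,j}|\tilde{\mathbf Z}_i)\,E(Y_{i',j'}|\tilde{\mathbf Z}_{i'})\big]-Eg_ig_{i'}.$$

Thus $|\Delta|\le\eta_m$ for constants $\eta_m\to0$, and these terms contribute at most $8\ell\eta_mnA_n^2$.

(b) The terms with $|k|<m$ or $|k'|<m$ contribute $O(nA_n)$.

(c) If $|k-k'|<m$, each of the pairs $(i,j)$ and $(i',j')$ leaves at most $4\ell m$ choices for the other. Since $|w_kw_{k'}|\le w_k^2+w_{k'}^2$, these terms contribute $O\big(\sum_{k=0}^n(n-k)w_k^2\big)$.

Let $n\to\infty$ and then $m\to\infty$. By (4), $\|S_n(Y)\|^2-\|S_n(G)\|^2=o(nW_n^2)$.

Finally, $S_n(G)=2\sum_iW_n(i)g_i$, and $Eg_0g_h=0$ for $|h|\ge\ell$. We have $|W_n(i)|\le2A_n$ and

$$\sum_{i=1}^{n-1}|W_n(i+1)-W_n(i)|=\sum_{i=1}^{n-1}|w_i-w_{n-i}|\le2A_n.$$

For each fixed $h\ge0$, it follows that

$$\sum_{i=1}^{n-h}W_n(i)W_n(i+h)=nW_n^2+O(A_n^2)\sim nW_n^2.$$

Expanding $\|S_n(G)\|^2$ gives the stated limit. ∎

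**Remark 2.** When $w_k\equiv1$, the limits in (5) as $j\to-\infty$ and $j\to+\infty$ may be different functions $g^-$ and $g^+$. Use $G_{i,j}=g^-_{\max(i,j)}+g^+_{\min(i,j)}$ in the proofs of Theorem 3 and Lemma 6. Only the last step changes: now $S_n(G)=\sum_i[(2i-1)g_i^-+(2n-2i+1)g_i^+]$, and $\|S_n(G)\|^2/n^3$ converges by Riemann sums. This covers approximating arrays that, for large $i-j$, are a fixed but asymmetric function of the two blocks, as in the proof of Theorem 11 of HW.
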